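\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\M{\mathcal{M}}\def\EE{\mathcal{E}}
\def\<{\langle}\def\>{\rangle}
\def\Var{\mathrm{Var}}
\newcommand{\st}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\stp}[1]{\vspace{3mm}\noindent\textsc{#1}}

\title{Entropy power inequalities for Dirichlet curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Let $\mu(t\alpha)$ be the law of the mean of the Dirichlet random probability on $\R$ with governing probability $\alpha$ and intensity $t$. From the Shannon entropy and the logarithmic energy of $\alpha$ we form an explicit entropy power $N_t(\alpha)$. Our first result is that if $\mu(s\gamma)=\mu(t_1\alpha_1)*\cdots*\mu(t_n\alpha_n)$ and $s\leq\min t_i$, then $N_s(\gamma)\geq\sum N_{t_i}(\alpha_i)$. This is sharp for all values of the intensities and needs only a logarithmic moment. It is an entropy power inequality for the high temperature convolution of random matrix theory. The Shannon--Stam inequality, the Szarek--Voiculescu inequality and the Shlyakhtenko--Tao theorem on free convolution powers are limiting cases. It also gives a sharp lower bound for the Shannon entropy of a Dirichlet mean. Our second result is that for $t\geq 1$ the entropy power increases at each step of the corresponding central limit theorem. Both results come from an expansion in Jacobi polynomials whose coefficients are positive quadratic forms.

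\vspace{4mm}\noindent
\textsc{Keywords:} Dirichlet random probability, Markov--Krein transform, entropy power, Fisher information, free entropy, Jacobi polynomials.

\vspace{2mm}\noindent
\textsc{MSC2020 classification:} 60G57, 60E15, 94A17, 46L54.
\end{abstract}

\section{Introduction}

Let $\alpha$ be a probability on $\R$ and let $t>0$. The Dirichlet random probability $P_t$ of Ferguson (1973) gives to the cells $A_0,\ldots,A_k$ of a measurable partition masses whose joint law is Dirichlet with parameters $t\alpha(A_i)$. By a theorem of Feigin and Tweedie (1989), $P_t$ almost surely has a mean exactly when $\int\log(1+|x|)\alpha(dx)<\infty$. We write $FT$ for the set of these $\alpha$, and $\mu(t\alpha)$ for the law of $\int xP_t(dx)$. The two laws are tied by the Markov--Krein identity
\begin{equation}\label{MK}
\int\frac{\mu(t\alpha)(dx)}{(z-x)^t}=\exp\Big(-t\int\log(z-x)\,\alpha(dx)\Big),\qquad \Im z>0,
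\end{equation}
with principal branches (Cifarelli and Regazzini (1990), Lijoi and Regazzini (2004)). For fixed $t$ each of them determines the other.

Letac and Piccioni (2014) call $t\mapsto\mu(t\alpha)$ the Dirichlet curve of $\alpha$. They prove that it decreases in the convex order when $\alpha$ has a mean, and they study the curves which pass twice through the same point. Their theorem bounds the spread of $\mu(t\alpha)$ from above. Here we obtain sharp bounds from below, by comparing all the curves which pass through a given point and by following what happens when Dirichlet means are added.

Let $\M_t=\{\mu(t\alpha):\alpha\in FT\}$. These sets satisfy
\begin{equation}\label{INC}
\M_t\subset\M_s\quad(0<s\leq t),\qquad\qquad \M_t*\M_t\subset\M_t .
\end{equation}
At the level of moments, the first inclusion is the passage to submatrices of Benaych-Georges, Cuenca and Gorin (2022). The second was an open question of Mergny and Potters (2022), settled by Mergny (2026). It allows one to define $\alpha\oplus_t\beta$ by
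$$\mu\big(t(\alpha\oplus_t\beta)\big)=\mu(t\alpha)*\mu(t\beta).$$
This operation is the high temperature convolution. It tends to the ordinary convolution as $t\to0$ and to the free convolution as $t\to\infty$. Both inclusions (\ref{INC}) will be recovered along the way.

For $\alpha\in FT$ let $h(\alpha)=-\int p\log p$ if $\alpha$ has a density $p$, and $h(\alpha)=-\infty$ otherwise. Let $\Sigma(\alpha)=\iint\log|x-y|\,\alpha(dx)\alpha(dy)$, which is the free entropy up to an additive constant. Both numbers belong to $[-\infty,\infty)$. We define the \emph{entropy power of $\alpha$ at intensity $t$} by
\begin{equation}\label{DEFN}
N_t(\alpha)=\exp\Big(\frac{2}{1+t}\big(h(\alpha)+t\Sigma(\alpha)-\kappa_t\big)\Big),
\end{equation}
where
$$\kappa_t=\frac{1+t}{2}+\frac12\log2\pi+\int_0^1\log\Gamma(1+tu)\,du.$$
This constant makes $N_t(\alpha)$ equal to the variance of $\mu(t\alpha)$ when $\mu(t\alpha)$ is Gaussian. The main result of the paper is the following.

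\st{Theorem 1.1:} Let $\alpha_1,\ldots,\alpha_n\in FT$ and $0<s\leq\min(t_1,\ldots,t_n)$. Let $\gamma\in FT$ be defined by $\mu(s\gamma)=\mu(t_1\alpha_1)*\cdots*\mu(t_n\alpha_n)$. Then
$$N_s(\gamma)\geq N_{t_1}(\alpha_1)+\cdots+N_{t_n}(\alpha_n),$$
with equality when all the $\mu(t_i\alpha_i)$ are Gaussian. In particular, for every $t>0$,
\begin{equation}\label{EPI}
N_t(\alpha\oplus_t\beta)\geq N_t(\alpha)+N_t(\beta).
\end{equation}

\vspace{2mm}
For $n=1$ the theorem says that when two Dirichlet curves meet, the one which arrives with the smaller intensity has the larger entropy power. Letting $s$ tend to $0$ gives a bound at each point of a Dirichlet curve.

\st{Corollary 1.2:} If $\alpha$ and $\mu(t\alpha)$ belong to $FT$, then
$$h(\mu(t\alpha))\geq\frac{h(\alpha)+t\Sigma(\alpha)-\kappa_t}{1+t}+\frac12\log2\pi e,$$
with equality when $\mu(t\alpha)$ is Gaussian.

\vspace{4mm}
If a random variable $X$ has law $\mu(t\alpha)$ we write $X\in\M_t$ and $N_t[X]=N_t(\alpha)$. Note that $N_t[aX+b]=a^2N_t[X]$. For $t\geq1$, inequality (\ref{EPI}) extends to overlapping sums.

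\st{Theorem 1.3:} Let $t\geq1$, let $X_1,\ldots,X_n\in\M_t$ be independent, and write $X_S=\sum_{i\in S}X_i$. Let $S_1,\ldots,S_m$ be nonempty subsets of $\{1,\ldots,n\}$ such that no index belongs to more than $q$ of them. Then
$$N_t[X_1+\cdots+X_n]\geq\frac1q\sum_{j=1}^mN_t[X_{S_j}].$$
In particular, for every $\alpha\in FT$ the sequence $n\mapsto\frac1nN_t(\alpha\oplus_t\cdots\oplus_t\alpha)$, with $n$ terms in the convolution, is nondecreasing.

\vspace{4mm}
Section 2 compares these statements with earlier work and gives examples. Section 3 collects continuity and moment properties of Dirichlet means. The central part of the argument is Section 4, which contains the Jacobi expansion and the analogues of both theorems for the Fisher information. Section 5 relates this information to $N_t$, and Section 6 completes the proofs.

\section{Comments and examples}

\textsc{Comments:}
\begin{enumerate}
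\item Suppose that $\alpha$ and $\beta$ have bounded densities with compact support. As $t\to0$ we have $N_t(\alpha)\to e^{2h(\alpha)}/2\pi e$, and the moments of $\alpha\oplus_t\beta$ tend to those of $\alpha*\beta$. By the upper semicontinuity in Proposition 3.1, (\ref{EPI}) yields the inequality $e^{2h(\alpha*\beta)}\geq e^{2h(\alpha)}+e^{2h(\beta)}$ of Shannon (1948) and Stam (1959).

\item As $t\to\infty$, Stirling's formula gives $tN_t(\alpha)\to e^{2\Sigma(\alpha)+1/2}$. The moments of $\alpha\oplus_t\beta$ tend to those of the free convolution $\alpha\boxplus\beta$ (Benaych-Georges, Cuenca and Gorin (2022)). Thus (\ref{EPI}) yields the inequality $e^{2\Sigma(\alpha\boxplus\beta)}\geq e^{2\Sigma(\alpha)}+e^{2\Sigma(\beta)}$ of Szarek and Voiculescu (1996). In the same limit, the case $n=1$, $s=t/k$ of Theorem 1.1 becomes $\Sigma(\alpha^{\boxplus k})\geq\Sigma(\alpha)+\frac12\log k$ for real $k\geq1$, which is due to Shlyakhtenko and Tao (2022).

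\item The monotonicity in Theorem 1.3 was proved for the Shannon entropy by Artstein, Ball, Barthe and Naor (2004), and for the free entropy by Shlyakhtenko (2007). The form with subsets is that of Madiman and Barron (2007). Negative integer values of $t$ correspond formally to the finite free convolution of polynomials. There, inequalities of Stam and entropy power type were obtained by Garza-Vargas, Srivastava and Stier (2026) by means of hyperbolic polynomials. We know of no earlier result of this kind for $0<t<\infty$.

\item The passage from Fisher information to entropy along a Gaussian perturbation is the method of Stam (1959) and Blachman (1965). Our treatment of subsets follows Madiman and Barron (2007). In the classical and free cases the inequality for the Fisher information comes from orthogonal projections on a space which carries both summands. For $\oplus_t$ we have no such space, and Proposition 4.2 takes its place.

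\item The hypothesis $t\geq1$ is used only in part (c) of Lemma 4.3. We do not know whether Theorem 1.3 holds for $0<t<1$. We have not classified the cases of equality.
\end{enumerate}

\vspace{2mm}\noindent\textsc{Examples:}
\begin{enumerate}
\item The probability $\sigma_t$ such that $\mu(t\sigma_t)$ is standard Gaussian was studied by Askey and Wimp (1984) and Kerov (1998). It is also the limit law of the Gaussian beta ensemble at high temperature (Allez, Bouchaud and Guionnet (2012)). Its affine images give equality in Theorem 1.1.

\item For $t=1$, the map $\alpha\mapsto\mu(\alpha)$ is the classical Markov transform, and $\kappa_1=\log2\pi$. Hence $e^{h+\Sigma}$ is superadditive for $\oplus_1$, and Corollary 1.2 reads
$$2h(\mu(\alpha))\geq1+h(\alpha)+\Sigma(\alpha),$$
where the constant $1$ is optimal. For the arcsine law on $(-1,1)$, $\mu(\alpha)$ is the semicircle law and the two sides are $2\log\pi-1$ and $1+\log(\pi/4)$. For the standard Cauchy law, $\mu(\alpha)=\alpha$ and they are $2\log4\pi$ and $1+\log8\pi$.
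\end{enumerate}

\section{Continuity and moments of Dirichlet means}

For any real random variable $X$ and $\Im z>0$ we have
\begin{equation}\label{FOU}
\E\,(z-X)^{-t}=\frac{e^{-i\pi t/2}}{\Gamma(t)}\int_0^\infty\xi^{t-1}e^{i\xi z}\,\E(e^{-i\xi X})\,d\xi .
\end{equation}
In particular the left hand side determines the law of $X$. We write $\alpha_k\Rightarrow\alpha$ when $\alpha_k\to\alpha$ weakly and $\log(1+|x|)$ is uniformly integrable with respect to the $\alpha_k$.

\st{Proposition 3.1.} Let $t>0$ and $\alpha_k\in FT$.
\begin{itemize}
\item[(a)] The sequence $\mu(t\alpha_k)$ converges weakly to a probability if and only if $\alpha_k\Rightarrow\alpha$ for some $\alpha\in FT$. The limit is then $\mu(t\alpha)$. Thus $\M_t$ is weakly closed.
\item[(b)] The functionals $h$, $\Sigma$ and $N_t$ are upper semicontinuous for $\Rightarrow$.
\item[(c)] For each $\alpha\in FT$ there are probabilities $\alpha_k$ with densities in $C_c^\infty$ such that $\alpha_k\Rightarrow\alpha$ and $N_t(\alpha_k)\to N_t(\alpha)$.
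\end{itemize}

\noindent\textbf{Proof.} (a) For $y\geq1$ let $L_k(y)=\int\log(1+x^2/y^2)\alpha_k(dx)$. Since $\log(1+x^2/y^2)\geq\log|x|$ for $|x|\geq y^2$, the uniform integrability of $\log(1+|x|)$ is equivalent to
\begin{equation}\label{UI}
\lim_{y\to\infty}\sup_kL_k(y)=0 .
\end{equation}
It implies that $(\alpha_k)$ is tight. If $X_k\sim\mu(t\alpha_k)$, then (\ref{MK}) with $z=iy$ gives
\begin{equation}\label{MKY}
\E\,(1+iX_k/y)^{-t}=\exp\Big(-t\int\log(1+ix/y)\,\alpha_k(dx)\Big),
\end{equation}
and the modulus of this number is $e^{-tL_k(y)/2}$. If $(X_k)$ is tight, the left hand side tends to $1$ uniformly as $y\to\infty$, and (\ref{UI}) follows. If (\ref{UI}) holds, the right hand side tends to $1$ uniformly. So does $\E(1+X_k^2/y^2)^{-t/2}$, and $(X_k)$ is tight. Under these equivalent conditions we can pass to the limit in (\ref{MK}) along subsequences. We conclude because each side of (\ref{MK}) determines the law which appears in it.

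(b) The number $\int\log(\pi(1+x^2))\alpha(dx)-h(\alpha)$ is the relative entropy of $\alpha$ with respect to the Cauchy law, so it is weakly lower semicontinuous. For $\Sigma$, use the fact that $\log(1+|x|)+\log(1+|y|)-\log|x-y|$ is nonnegative and lower semicontinuous.

(c) If $N_t(\alpha)=0$, truncate and mollify $\alpha$, and use (b). Otherwise $\alpha$ has a density $p$, and the integrals defining $h(\alpha)$ and $\Sigma(\alpha)$ converge absolutely. Replace $p$ by $\min(p,k)\mathbf{1}_{[-k,k]}$, normalize, and mollify at a small enough scale. At both stages $h$ and $\Sigma$ converge by dominated convergence. $\square$

\vspace{4mm}
Let $\EE$ be the set of laws such that $e^{\epsilon|x|}$ is integrable for some $\epsilon>0$. Such a law is determined by its moments, and the polynomials are dense in its $L^2$ space.

\st{Proposition 3.2.} Let $B\sim\alpha\in FT$ and $X\sim\mu(t\alpha)$. For $k\geq1$ the $L^k$ norms satisfy
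\begin{equation}\label{NORM}
\|X\|_k\leq\|B\|_k\leq2(1+t)\|X\|_k .
\end{equation}
Hence $\alpha\in\EE$ if and only if $\mu(t\alpha)\in\EE$. If all the moments are finite and $A=t\alpha$, then
\begin{equation}\label{MOM}
\frac{\E(X^n)}{n!}=\frac{g_n(A)}{(t)_n},\quad\mbox{where}\quad\sum_{n\geq0}g_n(A)z^n=\exp\sum_{k\geq1}\frac{z^k}{k}\int x^kA(dx)
\end{equation}
as formal series. In particular $\Var(X)=\Var(B)/(1+t)$.

\st{Proof.} The first inequality is Jensen's inequality for $P_t$, whose expectation is $\alpha$. By Sethuraman (1994), if $X$, $B$ and $Y\sim\beta(1,t)$ are independent, then $(1-Y)X+YB$ has the law of $X$. Therefore $\|Y\|_k\|B\|_k\leq2\|X\|_k$, and $\|Y\|_k\geq\E(Y)=1/(1+t)$. Formula (\ref{MOM}) is the Taylor expansion of (\ref{MKY}) in the variable $1/y$. $\square$

\section{Jacobi polynomials and Fisher information}

A real formal series $F(\xi,\eta)$, symmetric in $\xi$ and $\eta$, defines a quadratic form on real polynomials by
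$$F\{u\}=u(\partial_\xi)u(\partial_\eta)F\big|_{\xi=\eta=0}.$$
We write $F\succeq0$ when this form is nonnegative. This means that for every $d$, modulo $\xi^d$ and $\eta^d$, the series $F$ is a finite sum of terms $f(\xi)f(\eta)$. Consequently \emph{a product of nonnegative series is nonnegative}.

A symmetric series is also a series in $e_1=\xi+\eta$ and $e_2=\xi\eta$. For $0\leq b\leq1$ let $F^b$ be obtained from $F$ by keeping $e_1$ and replacing $e_2$ by $be_2$. Clearly $(F_1F_2)^b=F_1^bF_2^b$. For a polynomial $f$ in $b$ we set
$$\<f\>_t=\int_0^1f(b)\,tb^{t-1}db,$$
and we apply this to $F^b$ coefficient by coefficient.

If $X$ has moments of all orders, let $\phi_X(\xi)=\sum\E(X^n)\xi^n/n!$ and
$$\Psi_X=\phi_X(\xi)\phi_X(\eta),\qquad Q_t^X=(1+t)\big(\<\Psi_X^b\>_t-\Psi_X\big).$$
For independent $X$ and $Y$ we have $\Psi_{X+Y}=\Psi_X\Psi_Y$. Leibniz's rule gives
\begin{equation}\label{SHIFT}
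(F\Psi_Y)\{u\}=F\{u_Y\},\quad\mbox{where}\quad u_Y(x)=\E\,u(x+Y).
\end{equation}

We now introduce the Fisher information. For $\alpha\in\EE$ and a polynomial $f$ let
$$\ell(f)=\int f'\,d\alpha+t\iint\frac{f(x)-f(y)}{x-y}\,\alpha(dx)\alpha(dy),$$
where the quotient is $f'(x)$ on the diagonal. This is the first variation of $h+t\Sigma$ along the vector field $f$. Define
$$V_t(\alpha)=(1+t)\inf\{\Var_\alpha(f):\ \ell(f)=1\}.$$
The number $(1+t)/V_t(\alpha)$ is the \emph{Fisher information of $\alpha$ at intensity $t$}; see (\ref{SCORE}) for its expression in terms of the density. The first term of $\ell$ alone would give the classical information, and the second the free information of Voiculescu (1998). We write $V_t[X]=V_t(\alpha)$ when $X\sim\mu(t\alpha)$.

\st{Proposition 4.1.} Let $X\in\EE$ and $t>0$. Then $X\in\M_t$ if and only if $Q_t^X\succeq0$. In this case
\begin{equation}\label{VAR}
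V_t[X]=\inf\{Q_t^X\{u\}:\ u\mbox{ polynomial},\ \E\,u'(X)=1\}.
\end{equation}

\noindent\textbf{Proof.} The relations (\ref{MOM}) are triangular. Hence they hold for a unique linear functional $A=t\alpha$ on polynomials with $\alpha(1)=1$. We write it as an integral, although we do not yet know that it is positive. For any functional $A$ of mass $t>0$ put $\phi_A(\xi)=\sum g_n(A)\xi^n/(t)_n$, so that here $\phi_A=\phi_X$. Let $v_x=\phi_{A+\delta_x}$, where $A+\delta_x$ has mass $t+1$.

Adding $\delta_x$ to $A$ divides the generating series in (\ref{MOM}) by $1-zx$. With $g_{-1}=0$, this gives
\begin{eqnarray*}
g_n(A+\delta_x)&=&g_n(A)+xg_{n-1}(A+\delta_x),\\
\textstyle\int g_n(A+\delta_x)A(dx)&=&(t+n)g_n(A),\\
g_n(A+\delta_x)-g_n(A+\delta_y)&=&(x-y)g_{n-1}(A+\delta_x+\delta_y).
\end{eqnarray*}
In terms of $v_x$ these three relations are
\begin{equation}\label{REL}
\xi\,\partial_\xi v_x=\xi xv_x+t(\phi_A-v_x),\qquad\int v_x\,\alpha(dx)=\phi_A,
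\end{equation}
\begin{equation}\label{DIFF}
v_x-v_y=\frac{(x-y)\xi}{t+1}\,\phi_{A+\delta_x+\delta_y}.
\end{equation}

Let $M=\int v_x(\xi)v_x(\eta)\alpha(dx)$. When we compute $(\partial_\xi-\partial_\eta)M$ by (\ref{REL}), the two terms with a factor $x$ cancel, and we find
$$\xi\eta\,(\partial_\xi-\partial_\eta)M=t(\eta-\xi)(\Psi_X-M).$$
On symmetric series $\partial_\xi-\partial_\eta=(\eta-\xi)\partial_{e_2}$. Therefore
\begin{equation}\label{ODE}
e_2\,\partial_{e_2}M=t(\Psi_X-M).
\end{equation}
The coefficient of $e_1^je_2^k$ in $M$ is thus $t/(t+k)$ times its coefficient in $\Psi_X$. This means that $M=\<\Psi_X^b\>_t$.

Define $Ku(x)=u(\partial_\xi)v_x|_{\xi=0}$. Since $g_n(A+\delta_x)$ is a monic polynomial of degree $n$ in $x$, the map $K$ is a bijection of the space of polynomials. We have $M\{u\}=\int(Ku)^2d\alpha$ and $\Psi_X\{u\}=(\int Ku\,d\alpha)^2$, so that
\begin{equation}\label{QK}
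Q_t^X\{u\}=(1+t)\Big(\int(Ku)^2d\alpha-\Big(\int Ku\,d\alpha\Big)^2\Big).
\end{equation}
If $X\in\M_t$, then $\alpha$ is a probability and $Q_t^X\succeq0$. Conversely, if $Q_t^X\succeq0$, then $\alpha$ is nonnegative on squares. By Hamburger's theorem it is represented by a probability, which we still call $\alpha$. Then $\mu(t\alpha)$ has the moments of $X$, so it is the law of $X$.

Finally, (\ref{DIFF}) and two applications of the second relation in (\ref{REL}) give
$$\ell(x\mapsto v_x)=\xi\int\alpha(dx)\int\phi_{A+\delta_x+\delta_y}\frac{(A+\delta_x)(dy)}{t+1}=\xi\int v_x\,\alpha(dx)=\xi\phi_X .$$
Hence $\ell(Ku)=\E\,u'(X)$. Together with (\ref{QK}) this proves (\ref{VAR}). $\square$

\vspace{4mm}\noindent\textbf{Remark.} From (\ref{VAR}) we get $V_t[aX]=a^2V_t[X]$, and the choice $u(x)=x$ gives $V_t[X]\leq\Var(X)$. For a standard Gaussian variable $Z$ we have $\Psi_Z^b=\Psi_Z\,e^{(1-b)\xi\eta}$. So $Q_t^Z\succeq0$, and $Z\in\M_t$ for every $t$.

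\vspace{4mm}
The series $\Psi_X^b$ need not be nonnegative for a fixed $b$. It does have nonnegative coordinates in a suitable basis of polynomials in $b$, namely
$$R_j^{(t)}(b)={}_2F_1(-j,\,j+t-1;\,t;\,b),\qquad j\geq0.$$
These are the Jacobi polynomials with parameters $(t-1,-1)$. The degree of $R_j^{(t)}$ is $j$, and its leading coefficient has the sign of $(-1)^j$. We have $R_0^{(t)}=1$ and $R_1^{(t)}=1-b$. For $j\geq1$, expanding $(1-b)^j$ proves the Rodrigues formula
\begin{equation}\label{ROD}
b^{t-1}R_j^{(t)}(b)=\frac{1}{(t)_{j-1}}\,\frac{d^{j-1}}{db^{j-1}}\Big(b^{t+j-2}(1-b)^j\Big),
\end{equation}
which shows that $R_j^{(t)}(1)=0$.

\st{Proposition 4.2.} Let $X\in\M_t\cap\EE$. There are symmetric series $C_j\succeq0$, with $C_j$ divisible by $(\xi\eta)^j$, such that $C_0=\Psi_X$, $C_1=Q_t^X$ and
\begin{equation}\label{EXP}
\Psi_X^b=\sum_{j\geq0}R_j^{(t)}(b)\,C_j .
\end{equation}

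\noindent\textbf{Proof.} Let $X\sim\mu(A)$ with $A=t\alpha$, and write $\Psi_A$ for $\Psi_X$. We keep the notation of the preceding proof. The series $M-\Psi_A$ is the covariance of $v_x(\xi)$ and $v_x(\eta)$ under $\alpha$. So (\ref{DIFF}) gives $M-\Psi_A=e_2W$, where
$$W=\frac{1}{2(t+1)^2}\iint(x-y)^2\,\Psi_{A+\delta_x+\delta_y}\,\alpha(dx)\alpha(dy).$$
By (\ref{ODE}) we have $\partial_{e_2}M=-tW$, hence $\partial_bM^b=-te_2W^b$. Since $\Psi_A^b=M^b-be_2W^b$ and $M^1=\Psi_A+e_2W^1$, we obtain
\begin{equation}\label{REC}
\Psi_A^b=\Psi_A+e_2\Big(W^1-bW^b+t\int_b^1W^c\,dc\Big).
\end{equation}

For a polynomial $f$ let $Tf(b)=f(1)-bf(b)+t\int_b^1f(c)dc$. It is characterized by $Tf(1)=0$ and $(Tf)'=-(t+1)f-bf'$. For $j\geq1$, termwise differentiation gives
\begin{eqnarray*}
\big(TR_{j-1}^{(t+2)}\big)'&=&-(t+1)\;{}_2F_1(1-j,\,j+t;\,t+1;\,b),\\
\big(R_j^{(t)}\big)'&=&-\frac{j(j+t-1)}{t}\;{}_2F_1(1-j,\,j+t;\,t+1;\,b).
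\end{eqnarray*}
Both $TR_{j-1}^{(t+2)}$ and $R_j^{(t)}$ vanish at $b=1$. Therefore
\begin{equation}\label{TR}
TR_{j-1}^{(t+2)}=\frac{t(t+1)}{j(j+t-1)}\,R_j^{(t)} .
\end{equation}

Now define, for all $t>0$ and $\alpha\in\EE$ at once, $C_0^A=\Psi_A$ and
$$C_j^A=\frac{t\,\xi\eta}{2j(j+t-1)(t+1)}\iint(x-y)^2\,C_{j-1}^{A+\delta_x+\delta_y}\,\alpha(dx)\alpha(dy).$$
For fixed mass, the coefficients of $C_j^A$ are polynomials in the moments of $A$, so the integrals exist. By induction $C_j^A$ is nonnegative and divisible by $(\xi\eta)^j$. Also $C_1^A=(t+1)e_2W=Q_t^X$.

Suppose that (\ref{EXP}) holds modulo $(\xi\eta)^k$ for every $A$; this is trivial for $k=0$. Apply it to the measures $A+\delta_x+\delta_y$, of mass $t+2$, which occur in $W$. Then (\ref{REC}) and (\ref{TR}) show that (\ref{EXP}) holds modulo $(\xi\eta)^{k+1}$. $\square$

\st{Lemma 4.3.} Write $R_j=R_j^{(t)}$, and let all the indices below be at least $1$.
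\begin{itemize}
\item[(a)] If $0<s\leq t$, then $\<R_j\>_s\geq0$ and $\<R_1\>_s=1/(1+s)$.
\item[(b)] For every $t>0$ we have $\<R_jR_k\>_t\geq0$.
\item[(c)] If $t\geq1$, then $\<R_{j_1}\cdots R_{j_m}\>_t\geq0$ for every $m$.
\end{itemize}

\noindent\textbf{Proof.} Let $f$ be a polynomial or the function $b^{s-t}$. Integration by parts in (\ref{ROD}) gives
$$\int_0^1fR_j\,b^{t-1}db=\frac{(-1)^{j-1}}{(t)_{j-1}}\int_0^1f^{(j-1)}(b)\,b^{t+j-2}(1-b)^j\,db,$$
since the boundary terms vanish at $1$ and are $O(b^t)$ or $O(b^s)$ at $0$. For $f=b^{s-t}$ we have $(-1)^{j-1}f^{(j-1)}\geq0$, which proves (a). For (b) we may assume $k<j$, the case $k=j$ being obvious. Take $f=R_k$. Then $(-1)^{j-1}f^{(j-1)}$ is zero if $k<j-1$, and is a positive constant if $k=j-1$.

For (c) we use the following theorem of Gasper (1970). If $\lambda\geq\nu>-1$ and $\lambda+\nu\geq-1$, then the product of any two of the Jacobi polynomials ${}_2F_1(-j,j+\lambda+\nu+1;\lambda+1;b)$, $j\geq0$, is a combination of these polynomials with nonnegative coefficients. Take $\lambda=t-1\geq0$ and let $\nu$ decrease to $-1$. The polynomials tend to the $R_j$ and keep their degrees, so the coefficients converge. Hence any product of the $R_j$ is a nonnegative combination of $R_0,R_1,\ldots$, and (a) with $s=t$ concludes. $\square$

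\st{Theorem 4.4.} Let $t>0$ and let $X_1,\ldots,X_n\in\M_t\cap\EE$ be independent.
\begin{itemize}
\item[(a)] If $0<s\leq t$, then $X_1\in\M_s$ and $V_s[X_1]\geq V_t[X_1]$.
\item[(b)] We have $X_1+X_2\in\M_t$ and $V_t[X_1+X_2]\geq V_t[X_1]+V_t[X_2]$.
\item[(c)] If $t\geq1$ and $S_1,\ldots,S_m$ are as in Theorem 1.3, then
$$V_t[X_1+\cdots+X_n]\geq\frac1q\sum_{j=1}^mV_t[X_{S_j}].$$
\end{itemize}

\noindent\textbf{Proof.} Let $C_j^i$ be the series of Proposition 4.2 for $X_i$. By Lemma 4.3 (a),
$$Q_s^{X_1}=(1+s)\sum_{j\geq1}\<R_j\>_s\,C_j^1\succeq C_1^1=Q_t^{X_1}\succeq0 .$$
So (a) follows from Proposition 4.1.

For a nonempty subset $I$ of $\{1,\ldots,n\}$ define
$$\Delta_I=(1+t)\sum_{(j_i)_{i\in I},\ j_i\geq1}\Big\<\prod_{i\in I}R_{j_i}\Big\>_t\ \prod_{i\in I}C_{j_i}^i\ \prod_{i\notin I}\Psi_{X_i}.$$
Each coefficient of this series is a finite sum. By Lemma 4.3, $\Delta_I\succeq0$ if $I$ has at most two elements or if $t\geq1$. Multiplying the expansions (\ref{EXP}) for $i\in S$ and averaging in $b$, we get
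\begin{equation}\label{HOE}
Q_t^{X_S}\,\Psi_{X_{S^c}}=\sum_{\emptyset\neq I\subset S}\Delta_I .
\end{equation}
In the situation of (c), each $I$ is contained in at most $q$ of the sets $S_j$. With $X=X_1+\cdots+X_n$, formula (\ref{HOE}) thus gives
$$q\,Q_t^X\succeq\sum_jQ_t^{X_{S_j}}\Psi_{X_{S_j^c}}\succeq0 .$$
The same is true for every $t>0$ when $n=2$, $S_1=\{1\}$, $S_2=\{2\}$ and $q=1$. In both cases $X\in\M_t$ by Proposition 4.1.

Let $u$ be a polynomial with $\E\,u'(X)=1$, and put $u_j(x)=\E\,u(x+X_{S_j^c})$. Then $\E\,u_j'(X_{S_j})=1$. By (\ref{SHIFT}) and (\ref{VAR}),
$$q\,Q_t^X\{u\}\geq\sum_jQ_t^{X_{S_j}}\{u_j\}\geq\sum_jV_t[X_{S_j}].$$
Taking the infimum over $u$ proves (b) and (c). $\square$

\section{Gaussian perturbation of a Dirichlet mean}

From now on $Z,Z_1,Z_2,\ldots$ are standard Gaussian variables, independent of each other and of everything else. The next proposition is the analogue of de Bruijn's identity. The evolution (\ref{PDE}) which appears in its proof is the one studied by C\'epa and L\'epingle (1997), and (\ref{MK}) acts on it as a Cole--Hopf transformation.

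\st{Proposition 5.1.} If $X\in\M_t\cap\EE$, then
\begin{equation}\label{DB}
\log\frac{N_t[X]}{N_t[Z]}=\lim_{R\to\infty}\Big(\log R-\int_0^R\frac{dr}{V_t[X+\sqrt r\,Z]}\Big),
\end{equation}
where both sides may be equal to $-\infty$.

\st{Proof.} Let $X\sim\mu(t\alpha)$. For $\omega=(\epsilon,r)$ put $X_\omega=\epsilon X+\sqrt r\,Z$. By Theorem 4.4 (b) its law is $\mu(t\alpha_\omega)$ for some $\alpha_\omega\in\EE$. We let $\omega$ vary in a compact set $\Omega$ of one of two kinds:
\begin{itemize}
\item[(i)] $\Omega=[0,1]\times[r_0,r_1]$ with $r_0>0$;
\item[(ii)] $\Omega=\{1\}\times[r_0,r_1]$ with $r_0=0$, when $\alpha$ has a density in $C_c^\infty$.
\end{itemize}

\stp{First step.} We show that the $\alpha_\omega$ have densities which stay in a bounded subset of the Schwartz space. Let $G_\omega(z)=\E(z-X_\omega)^{-t}$. We claim that each derivative $G_\omega^{(k)}(z)$ extends continuously to $\Omega\times\{\Im z\geq0\}$ and that, uniformly in $\omega$,
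\begin{equation}\label{ASY}
G_\omega^{(k)}(x)\sim(-1)^k(t)_k\,(x+i0)^{-t-k}\qquad(x\to\pm\infty).
\end{equation}
We use the following remark. If a bounded function $f$ has the behavior (\ref{ASY}), then so has $\E f(x-Y)$, uniformly over any family of variables $Y$ with bounded moments of each order. To see this, split the expectation according to whether $|Y|\leq\sqrt{|x|}$.

In case (i) the continuity follows from (\ref{FOU}). On $\R$, the function $G_\omega^{(k)}$ is the convolution of the distribution on the right of (\ref{ASY}) with the density of $X_\omega$, and this density stays in a bounded subset of the Schwartz space. The distribution is the sum of a distribution with compact support, whose contribution is rapidly decreasing, and of a bounded function, to which the remark applies. In case (ii), (\ref{MK}) shows that $G_{(1,0)}$ is smooth up to the real axis, has bounded derivatives and satisfies (\ref{ASY}). We then use $G_{(1,r)}(z)=\E\,G_{(1,0)}(z-\sqrt r\,Z)$. The claim is proved.

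By (\ref{MK}),
$$w_\omega(z):=-\frac{G_\omega'(z)}{tG_\omega(z)}=\int\frac{\alpha_\omega(dy)}{z-y}.$$
The function $G_\omega$ has no real zero. For $r=0$ in case (ii), it is the exponential of a continuous function. For $r>0$ it extends to an entire function by (\ref{FOU}), and a real zero $x_0$ of order $m$ would give $\alpha_\omega(\{x_0\})=\lim_{y\downarrow0}iy\,w_\omega(x_0+iy)=-m/t<0$. With (\ref{ASY}) it follows that $w_\omega$ and all its derivatives are continuous and bounded on $\Omega\times\R$.

By Stieltjes inversion $\alpha_\omega$ has a density $p$, and on $\R$ we have
$$w_\omega=H-i\pi p,\qquad H=U',\qquad U(x)=\int\log|x-y|\,p(y)dy .$$
By (\ref{NORM}), $\int_x^{x+1}p$ decreases faster than any power of $|x|$, uniformly in $\omega$. Since all the derivatives of $p$ are bounded, the Gagliardo--Nirenberg interpolation inequality on $[x,x+1]$ gives the same decay for $p$ and for each of its derivatives.

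The function $p'^2/p$, taken to be $0$ where $p=0$, is also uniformly rapidly decreasing. Indeed let $D=p(x)+\sup_{[x-1,x+1]}|p''|$. For $|y|\leq1$ we have $0\leq p(x)+yp'(x)+Dy^2/2$, and the choice $|y|=\sqrt{p(x)/D}$ gives $p'(x)^2\leq3Dp(x)$.

\stp{Second step.} Put $\rho=2tH-p'/p$, which belongs to $L^2(\alpha_\omega)$. For a polynomial $f$, integration by parts and symmetry give $\ell(f)=\int f\rho\,p$. In particular $\int\rho\,p=0$. Since the polynomials are dense in $L^2(\alpha_\omega)$, we get
\begin{equation}\label{SCORE}
\frac{1+t}{V_t[X_\omega]}=\int\rho^2p=\int\frac{p'^2}{p}-4t\int Hp'+4t^2\int H^2p .
\end{equation}

Now fix $\epsilon=1$. From $\partial_rG=\frac12G''$ we get $\partial_rw=\frac12w''-\frac t2(w^2)'$. The imaginary part of this equation is
\begin{equation}\label{PDE}
\partial_rp=\tfrac12p''-t(Hp)'.
\end{equation}
By the first step we may differentiate under the integral sign and integrate by parts, so that
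$$\frac{d}{dr}\Sigma(\alpha_\omega)=2\int U\,\partial_rp=-\int Hp'+2t\int H^2p .$$
For the entropy, let $0<\delta\leq1$ and $\theta_\delta(p)=\delta\log\delta-(p+\delta)\log(p+\delta)$. In the same way
$$\frac{d}{dr}\int\theta_\delta(p)=\frac12\int\frac{p'^2}{p+\delta}-t\int\frac{p}{p+\delta}Hp'.$$
We integrate in $r$ and let $\delta\to0$. Dominated convergence applies because $|\theta_\delta(p)|\leq p|\log p|+Cp$ for some constant $C$. Thus $h(\alpha_\omega)$ is a primitive of $\frac12\int p'^2/p-t\int Hp'$. Comparing with (\ref{SCORE}), we see that $h+t\Sigma$ is a primitive of $\frac12\int\rho^2p$. In other words,
\begin{equation}\label{DB2}
\log N_t[X+\sqrt{r_1}\,Z]-\log N_t[X+\sqrt{r_0}\,Z]=\int_{r_0}^{r_1}\frac{dr}{V_t[X+\sqrt r\,Z]} .
\end{equation}

\stp{Third step.} In case (ii), formula (\ref{DB2}) shows that $N_t[X+\sqrt r\,Z]\geq N_t[X]$. This inequality extends to every $X\in\M_t$: use the approximation of Proposition 3.1 (c) on the right and the upper semicontinuity on the left. Using the upper semicontinuity once more, we get $N_t[X+\sqrt r\,Z]\to N_t[X]$ as $r\to0$. Therefore (\ref{DB2}) holds with $r_0=0$ for every $X\in\M_t\cap\EE$.

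Finally, $R^{-1}N_t[X+\sqrt R\,Z]=N_t[R^{-1/2}X+Z]$. By the first step, the density of $\alpha_{(\epsilon,1)}$ tends pointwise to that of $\alpha_{(0,1)}$ as $\epsilon\to0$, under a common rapidly decreasing bound. So $h$ and $\Sigma$ converge to finite limits, and $R^{-1}N_t[X+\sqrt R\,Z]\to N_t[Z]>0$. This proves (\ref{DB}). $\square$

\vspace{4mm}
The next proposition checks the constant $\kappa_t$. The density (\ref{AW}) is the one found by Askey and Wimp (1984).

\st{Proposition 5.2.} For every $t>0$ we have $N_t[Z]=V_t[Z]=1$.

\st{Proof.} Let $Z\sim\mu(t\sigma_t)$, so that $\sigma_t$ has mean $0$ and variance $1+t$. By (\ref{FOU}) the function $G(z)=\E(z-Z)^{-t}$ satisfies $G''+zG'+tG=0$. Hence $\Im(G'\overline G)$ is a multiple of $e^{-x^2/2}$ on $\R$. By (\ref{FOU}) and the duplication formula, its value at $0$ is
$$\frac{2^{t-3/2}\,\Gamma(\frac t2)\Gamma(\frac{t+1}2)}{\Gamma(t)^2}=\frac{\sqrt{\pi/2}}{\Gamma(t)} .$$
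Since $|G|=e^{-tU}$, the density of $\sigma_t$ is
\begin{equation}\label{AW}
p(x)=\frac{\Im(G'\overline G)}{\pi t|G|^2}=\frac{\exp(2tU(x)-x^2/2)}{\sqrt{2\pi}\,\Gamma(1+t)} .
\end{equation}
Thus $\rho(x)=x$, and (\ref{SCORE}) gives $V_t[Z]=1$.

Since $V_t[X+\sqrt r\,Z]\leq\Var(X)+r$, formula (\ref{DB}) gives $N_t[X]\leq N_t[Z]\Var(X)$ for $X\in\M_t\cap\EE$. With $\log v\leq v-1$, this shows that $\sigma_t$ maximizes $h(\alpha)+t\Sigma(\alpha)-\frac12\Var(\alpha)$ over $\alpha\in\EE$. Call the maximum $F(t)$. As a maximum of affine functions, $F$ is convex, and $F'(t)=\Sigma(\sigma_t)$ wherever the derivative exists. Also $F$ is bounded near $0$, because $h$ and $\Sigma$ are at most $\frac12\log\Var(\alpha)$ plus a constant. Integrating the logarithm of (\ref{AW}) with respect to $\sigma_t$ gives
$$F(t)+t\Sigma(\sigma_t)=\log\big(\sqrt{2\pi}\,\Gamma(1+t)\big).$$
The left hand side is $(tF)'$ almost everywhere. Hence $F(t)=\kappa_t-\frac{1+t}2$, which means that $N_t[Z]=1$. $\square$

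\st{Proposition 5.3.} Let $Y_k\in\M_t\cap\EE$ converge in law to $Y$, and let $r>0$. Then $N_t[Y_k+\sqrt r\,Z]\to N_t[Y+\sqrt r\,Z]$.

\st{Proof.} By Proposition 3.1, $Y+\sqrt r\,Z\in\M_t$, and only the lower semicontinuity has to be proved. By (\ref{FOU}), the entire functions $G$ attached to $Y_k+\sqrt r\,Z$ converge locally uniformly to the one attached to $Y+\sqrt r\,Z$. As in the proof of Proposition 5.1, none of these functions has a real zero. So the governing probabilities have densities $p_k$ and $p$, and $p_k\to p$ pointwise.

By Theorem 4.4 (b) and Proposition 5.2, $V_t[Y_k+\sqrt r\,Z]\geq r$. In (\ref{SCORE}) the last two terms are nonnegative, since Plancherel's formula gives $-\int Hp_k'=\frac12\int|\xi||\widehat{p_k}(\xi)|^2d\xi$. Therefore
$$\sup p_k\leq\int|p_k'|\leq\Big(\int\frac{p_k'^2}{p_k}\Big)^{1/2}\leq C:=\sqrt{(1+t)/r}.$$
Fatou's lemma applies to $p_k\log(C/p_k)$ and to $\log^+|x-y|\,p_k(x)p_k(y)$. By Scheff\'e's lemma and the bound $C$, we have $p_k\to p$ in $L^2$. As $\log^-|x|$ is integrable, the remaining part of $\Sigma$ converges. $\square$

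\section{Proofs of the main results}

\noindent\textbf{Lemma 6.1.} Let $Y\in\M_s\cap\EE$, and for $j=1,\ldots,m$ let $Y_j\in\M_{t_j}\cap\EE$ with $a_j=N_{t_j}[Y_j]>0$. Let $q>0$ and $a=\frac1q\sum a_j$. Suppose that for all $r>0$
\begin{equation}\label{HYP}
V_s[Y+\sqrt{ar}\,Z]\geq\frac1q\sum_jV_{t_j}[Y_j+\sqrt{a_jr}\,Z].
\end{equation}
Then $N_s[Y]\geq a$.

\st{Proof.} Put $v(r)=V_s[Y/\sqrt a+\sqrt r\,Z]$ and $v_j(r)=V_{t_j}[Y_j/\sqrt{a_j}+\sqrt r\,Z]$. The weights $\lambda_j=a_j/(qa)$ have sum $1$, and (\ref{HYP}) says that $v\geq\sum\lambda_jv_j$. By convexity $1/v\leq\sum\lambda_j/v_j$. Propositions 5.1 and 5.2 now give
$$\log N_s[Y/\sqrt a]\geq\sum_j\lambda_j\log N_{t_j}[Y_j/\sqrt{a_j}]=0.\ \ \square$$

\st{Proof of Theorem 1.1.} Let $X_i\sim\mu(t_i\alpha_i)$ be independent, let $Y$ be their sum, and put $a_i=N_{t_i}(\alpha_i)$ and $a=\sum a_i$.

Suppose first that all the $\alpha_i$ are in $\EE$. By parts (a) and (b) of Theorem 4.4, $Y\in\M_s$ and
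$$V_s[Y+\sqrt{ar}\,Z]\geq\sum_iV_s[X_i+\sqrt{a_ir}\,Z_i]\geq\sum_{i:\,a_i>0}V_{t_i}[X_i+\sqrt{a_ir}\,Z_i].$$
If $a>0$, Lemma 6.1 with $q=1$ gives $N_s[Y]\geq a$. If $a=0$ this inequality is trivial.

In general, approximate each $\alpha_i$ as in Proposition 3.1 (c). By part (a) of that proposition, the corresponding sums converge in law to $Y$, and $Y\in\M_s$. So $\gamma$ exists. The inequality passes to the limit by part (b). The equality in the Gaussian case follows from Proposition 5.2. $\square$

\st{Proof of Corollary 1.2.} Let $X\sim\nu=\mu(t\alpha)$, and let $s_k\leq t$ decrease to $0$. By Theorem 1.1, $\nu=\mu(s_k\gamma_k)$ with $N_{s_k}(\gamma_k)\geq N_t(\alpha)$. Since $\nu\in FT$, formula (\ref{MKY}) and dominated convergence give, for each $y>0$,
$$\int\log(1+ix/y)\,\gamma_k(dx)=-\frac1{s_k}\log\E\,(1+iX/y)^{-s_k}\longrightarrow\int\log(1+ix/y)\,\nu(dx).$$
The real parts are decreasing functions of $y$, so their convergence implies (\ref{UI}) for the sequence $(\gamma_k)$. The displayed limit then identifies every limit point, and $\gamma_k\Rightarrow\nu$. By Proposition 3.1 (b), $\limsup h(\gamma_k)\leq h(\nu)$ and $\limsup s_k\Sigma(\gamma_k)\leq0$. As $\kappa_s\to\frac12\log2\pi e$ when $s\to0$, we obtain $e^{2h(\nu)}/2\pi e\geq N_t(\alpha)$, which is the stated inequality. When $\nu$ is Gaussian, both of these numbers equal its variance. $\square$

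\st{Proof of Theorem 1.3.} Let $Y=X_1+\cdots+X_n$.

\stp{First step.} Suppose that all the $X_i$ are in $\EE$. Put $a_j=N_t[X_{S_j}]$ and $a=\frac1q\sum a_j$. We may discard the sets for which $a_j=0$. By Theorem 1.1, $N_t[Y]\geq a_j$ for each $j$, so we may also assume that $a_j<a$ for all $j$.

We use the construction of Madiman and Barron (2007). Place arcs of lengths $a_1,\ldots,a_m$ end to end around a circle of length $a$. No arc overlaps itself, and together they cover the circle $q$ times. Their endpoints cut the circle into finitely many pieces. Fix $r>0$. To each piece, of length $l$ say, attach a new independent Gaussian summand of variance $lr$, and add its index to $S_j$ whenever the piece lies in the $j$th arc.

Each index still belongs to at most $q$ sets. The total sum has the law of $Y+\sqrt{ar}\,Z$, and the sum over the enlarged set $S_j$ has the law of $X_{S_j}+\sqrt{a_jr}\,Z$. So Theorem 4.4 (c) gives (\ref{HYP}), with all the intensities equal to $t$. Lemma 6.1 gives $N_t[Y]\geq a$.

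\stp{Second step.} In general, Proposition 3.1 provides independent variables $X_i^{(k)}\in\M_t\cap\EE$ which converge in law to $X_i$. Apply the first step to the variables $X_i^{(k)}+\sqrt r\,Z_i$ and let $k\to\infty$. By Proposition 5.3, and then by Theorem 1.1,
$$N_t[Y+\sqrt{nr}\,Z]\geq\frac1q\sum_jN_t\Big[X_{S_j}+\sqrt{|S_j|r}\,Z\Big]\geq\frac1q\sum_jN_t[X_{S_j}].$$
It remains to let $r\to0$ and to use the upper semicontinuity of $N_t$. The last assertion of the theorem is obtained by taking identically distributed variables, the $n$ subsets with $n-1$ elements, and $q=n-1$. $\square$

\section{References}
\begin{enumerate}

\item \textsc{Allez, R., Bouchaud, J.-P. and Guionnet, A.} (2012) `Invariant beta ensembles and the Gauss--Wigner crossover.' \textit{Phys. Rev. Lett.} \textbf{109}, 094102.

\item \textsc{Artstein, S., Ball, K., Barthe, F. and Naor, A.} (2004) `Solution of Shannon's problem on the monotonicity of entropy.' \textit{J. Amer. Math. Soc.} \textbf{17}, 975--982.

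\item \textsc{Askey, R. and Wimp, J.} (1984) `Associated Laguerre and Hermite polynomials.' \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{96}, 15--37.

\item \textsc{Benaych-Georges, F., Cuenca, C. and Gorin, V.} (2022) `Matrix addition and the Dunkl transform at high temperature.' \textit{Comm. Math. Phys.} \textbf{394}, 735--795.

\item \textsc{Blachman, N.M.} (1965) `The convolution inequality for entropy powers.' \textit{IEEE Trans. Inform. Theory} \textbf{11}, 267--271.

\item \textsc{C\'epa, E. and L\'epingle, D.} (1997) `Diffusing particles with electrostatic repulsion.' \textit{Probab. Theory Related Fields} \textbf{107}, 429--449.

\item \textsc{Cifarelli, D.M. and Regazzini, E.} (1990) `Distribution functions of means of a Dirichlet process.' \textit{Ann. Statist.} \textbf{18}, 429--442.

\item \textsc{Feigin, P. and Tweedie, R.L.} (1989) `Linear functionals and Markov chains associated with Dirichlet processes.' \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{105}, 579--585.

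\item \textsc{Ferguson, T.S.} (1973) `A Bayesian analysis of some nonparametric problems.' \textit{Ann. Statist.} \textbf{1}, 209--230.

\item \textsc{Garza-Vargas, J., Srivastava, N. and Stier, Z.} (2026) `Finite free information inequalities.' Preprint.

\item \textsc{Gasper, G.} (1970) `Linearization of the product of Jacobi polynomials. I.' \textit{Canad. J. Math.} \textbf{22}, 171--175.

\item \textsc{Kerov, S.} (1998) `Interlacing measures.' \textit{Amer. Math. Soc. Transl. Ser. 2} \textbf{181}, 35--83.

\item \textsc{Letac, G. and Piccioni, M.} (2014) `The Dirichlet curve of a probability in $\R^d$.' arXiv:1405.4744.

\item \textsc{Lijoi, A. and Regazzini, E.} (2004) `Means of a Dirichlet process and multiple hypergeometric functions.' \textit{Ann. Probab.} \textbf{32}, 1469--1495.

\item \textsc{Madiman, M. and Barron, A.} (2007) `Generalized entropy power inequalities and monotonicity properties of information.' \textit{IEEE Trans. Inform. Theory} \textbf{53}, 2317--2329.

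\item \textsc{Mergny, P.} (2026) `Stability of the Markov--Krein transform under classical convolutions.' arXiv:2610.18436.

\item \textsc{Mergny, P. and Potters, M.} (2022) `Rank one HCIZ at high temperature: interpolating between classical and free convolutions.' \textit{SciPost Phys.} \textbf{12}, 022.

\item \textsc{Sethuraman, J.} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4}, 639--650.

\item \textsc{Shannon, C.E.} (1948) `A mathematical theory of communication.' \textit{Bell System Tech. J.} \textbf{27}, 379--423 and 623--656.

\item \textsc{Shlyakhtenko, D.} (2007) `A free analogue of Shannon's problem on monotonicity of entropy.' \textit{Adv. Math.} \textbf{208}, 824--833.

\item \textsc{Shlyakhtenko, D. and Tao, T.} (2022) `Fractional free convolution powers.' \textit{Indiana Univ. Math. J.} \textbf{71}, 2551--2594.

\item \textsc{Stam, A.J.} (1959) `Some inequalities satisfied by the quantities of information of Fisher and Shannon.' \textit{Information and Control} \textbf{2}, 101--112.

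\item \textsc{Szarek, S.J. and Voiculescu, D.} (1996) `Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality.' \textit{Comm. Math. Phys.} \textbf{178}, 563--570.

\item \textsc{Voiculescu, D.} (1998) `The analogues of entropy and of Fisher's information measure in free probability theory. V.' \textit{Invent. Math.} \textbf{132}, 189--227.

\end{enumerate}

\end{document}
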